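# The logics of Σ₁- and Σ₂-conservativity over Peano arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1991 Ignatiev asked for the modal logics of Σ₁- and Σ₂-conservativity over PA, the two cases in the arithmetical hierarchy that remained unknown. We prove that the first is undecidable. For the second we give a complete calculus, a complete finite Kripke semantics and a decision procedure.

## 1. Introduction

Consider propositional formulas with a binary modality $\rhd$, and put $\Box A:=\neg A\rhd\bot$ and $\Diamond A:=\neg\Box\neg A$. Fix a class $\mathcal C$ of the form $\Sigma_n$ or $\Pi_n$, with $n\ge1$. A *realization* $*$ sends variables to arithmetical sentences, commutes with the connectives, and sends $A\rhd B$ to the sentence

> every $\mathcal C$-sentence provable in $\mathrm{PA}+B^*$ is provable in $\mathrm{PA}+A^*$.

Thus $\Box$ expresses provability. The logic $\mathrm{CL}(\mathcal C)$ consists of the formulas all of whose realizations are provable in PA.

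**Previous results.** The logic $\mathrm{CL}(\Pi_1)$ is the interpretability logic ILM, by work of Berarducci [3], Shavrukov [11], and Hájek and Montagna [5]. Ignatiev [7] axiomatized $\mathrm{CL}(\Pi_n)$ for $n\ge2$ and $\mathrm{CL}(\Sigma_n)$ for $n\ge3$. He asked what $\mathrm{CL}(\Sigma_1)$ and $\mathrm{CL}(\Sigma_2)$ are. Okawa [10, §5.1] records the problem as open, and I know of no later solution of either case.

**New results.**

**Theorem 1.** *$\mathrm{CL}(\Sigma_1)$ is undecidable. More precisely, from a Turing machine one can compute a formula $\varphi$ of modal depth 2 such that:*

* *if the machine halts, PA refutes every realization of $\varphi$;*
* *if it does not halt, some realization of $\varphi$ is true.*

**Theorem 2.** *$\mathrm{CL}(\Sigma_2)$ is decidable. A formula belongs to it iff it is derivable in the calculus of §6, iff it is valid in the finite frames of §6.*

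By Theorem 1, the complement of $\mathrm{CL}(\Sigma_1)$ is not recursively enumerable. So no effective class of finite models characterizes this logic, and it has no completeness theorem of Solovay's kind. I do not determine whether $\mathrm{CL}(\Sigma_1)$ is recursively enumerable. The calculus in Theorem 2 allows finite sets to the left of $\rhd$, and is complete for that larger language too.

**Method.** The calculus of §6 is in the spirit of Beklemishev's idea [1] of letting a modality denote an infinitely axiomatized theory, with conjunction as union, and §8, like [1], uses a Solovay construction that responds to infinitely many limit statements at once. We study the theory of all $\Sigma_n$-consequences of a sentence; compare the $\Pi_n$-operators of [2]. For $n=2$, unions of these theories supply the missing axioms. For $n=1$, the order in which their finite parts are witnessed can encode a computation.

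Waiting for consequences to be witnessed is a device from the Guaspari–Solovay constructions of partially conservative sentences [4]. Our use of small reflection follows [3, 11]. Lemma 1 adapts Mayr's space-budget argument for lossy machines [9].

## 2. Conventions

A *proof* is a code of a PA-proof. It has a single conclusion, whose code is smaller. We write $\Sigma_k$-sentences with one leading existential quantifier, so that they have witnesses. We use the recursion theorem, provable $\Sigma_1$-completeness, and two standard facts [6, 8].

**(SR) Small reflection.** Fix a sentence $\alpha$ and a number $k$. PA proves that for every $n$ the following sentence has a proof, obtained primitive recursively from $n$: "if $\alpha$, then every $\Sigma_k$-sentence $\sigma$ for which $\alpha\to\sigma$ has a proof $\le\bar n$ is true."

**(AC) Arithmetized completeness.** If $M\models\mathrm{PA}+\Diamond\alpha$, then $M$ has an end extension $M'\models \mathrm{PA}+\alpha$ such that $M\models\Box(\alpha\to\psi(\bar n))$ implies $M'\models\psi(n)$, for all standard $\psi$ and all $n\in M$.

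Let $T_\alpha(n)$ be the least $s>n$ such that every $\Sigma_1$-sentence $\sigma$ for which $\alpha\to\sigma$ has a proof $\le n$ has a witness $\le s$. This is a partial recursive function. It is monotone if undefined values count as $\infty$. By (SR), $\alpha\to T_\alpha(\bar n){\downarrow}$ has a proof primitive recursive in $n$.

In §§3–5, $\rhd$ means $\Sigma_1$-conservativity.

## 3. The formula

### 3.1. A rewriting system

Fix a deterministic Turing machine started in state $q_0$ on a blank one-way tape, with blank symbol $0$. We may assume that it never runs off the left end, and that its head goes arbitrarily far right if it does not halt.

Our symbols are the tape symbols $x$, the states $q$, a copy $q'$ of each state, and $S$, $[$, $]$, $\rho$. The rules are:

* $S\to[q_0]$;
* $qx\to x_1q_1$ for each instruction that writes $x_1$, enters $q_1$ and moves right;
* $qx\to q_1'x_1$ for each such instruction that moves left, and $xq'\to qx$ for all $x,q$;
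* $q]\to\rho\,0]$, $\quad x\rho\to\rho\,0$, $\quad[\rho\to[q_0$;
* $z\to z$ for every symbol $z\ne S$.

Write rule $u$ as $l_u\to r_u$. Both sides are nonempty, no symbol is repeated in $l_u$, and $S$ does not occur in $r_u$. Let $\mathcal R$ be the set of words obtainable from $S$ by applying rules and deleting symbols. A *subword* is any result of deleting symbols.

**Lemma 1.** *If the machine does not halt, every word $[q_00^n]$ is derivable from $S$ without deletions. If it halts, $\mathcal R$ is finite.*

*Proof.* From $[q_00^n]$, the non-identity rules deterministically simulate the machine until it halts or leaves the first $n$ cells. In the latter case they produce $[q_00^{n+1}]$. This proves the first claim.

Suppose the machine halts without leaving the first $n\ge1$ cells. Every word of $\mathcal R$ other than $S$ is a subword of some $[vzv']$, where $v,v'$ are tape words and $z$ is a state, a primed state or $\rho$. On such words only the rules $q]\to\rho0]$ increase the length, and they increase it by one.

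Suppose a derivation reaches length $n+4$. Take the first step that does so, and the last earlier step from length $n+2$ to $n+3$. No deletion occurs between these steps. The earlier step produces $v\rho0]$ or $[v\rho0]$, for a tape word $v$. In the first case no state ever appears again. In the second, the word evolves to $[q_00^n]$ and then follows the halting computation. Neither case allows further growth, a contradiction. ∎

### 3.2. Letters and guards

Let $\#$ be a new symbol, and let $\overline w$ be $w$ with $\#$ inserted after every symbol. For each rule $u$, put $n_u=2|r_u|-1$ and form the *block*
$$B_u=(u,1)(u,2)\cdots(u,n_u)\,\dagger .$$
Its entries are called *slots*. The slot $\dagger$ is common to all blocks. Label the slots so that $B_u$ has label $\overline{r_u}$; in particular, $\dagger$ has label $\#$.

The set of *letters* is $\Lambda=Y\cup K\cup\{a,b,d\}$, where
$$Y=\{y_\pi:\pi\text{ a slot}\}\cup\{o\},\qquad K=\{k_\pi:\pi\text{ a slot}\}.$$
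Give $y_\pi$ the label of $\pi$, and give $o$ the label $S$. Let $Y_z$ be the set of letters of $Y$ with label $z$. Our propositional variables are the letters and two further variables $c,e$.

A *timing* is a map $t$ from $\Lambda\cup\{c\}$ to a linear order with greatest element $\infty$, such that $t(c)<\infty$. Put $t(D)=\min_{h\in D}t(h)$ and $t(\varnothing)=\infty$.

A *guard* is a finite set of conditions $t(D)\le t(g)$, where $g\in\Lambda\cup\{c\}$ and $D\subseteq\Lambda\setminus\{g\}$. The case $D=\varnothing$ says $t(g)=\infty$. We also read a guard as a modal formula, namely the conjunction of the corresponding formulas $g\rhd\bigvee D$.

For disjoint $D_1,\dots,D_n\subseteq\Lambda$, let $\mathrm{First}(D_1,\dots,D_n)$ consist of the conditions $t(D_i)\le t(g)$ for all $i$ and all $g\notin D_1\cup\dots\cup D_i$. It says that
$$t(D_1)\le\dots\le t(D_n)\le t(g)\quad\text{for all }g\notin D_1\cup\dots\cup D_n.$$
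Taking $g=c$ shows that each $t(D_i)<\infty$. We omit braces around singletons. Each letter $h$ receives a guard $G_h$:

| $h$ | $G_h$ |
|---|---|
| $a$ | $\mathrm{First}(d,Y_0)$ |
| $b$ | $\mathrm{First}(d,Y_\#)$ |
| $d$ | no conditions |
| $y_{(u,i)}$ | $\mathrm{First}(k_{(u,i)},\dots,k_{(u,n_u)},k_\dagger)$ and $t(d)=\infty$ |
| $y_\dagger$ | $\mathrm{First}(k_\dagger)$ and $t(d)=\infty$ |
| $o$ | $t(g)=\infty$ for all $g\in\Lambda$ |
| $k_{(u,i)}$ | $\mathrm{First}(Y_{z_1},\dots,Y_{z_j})$, where $l_u=z_1\cdots z_j$ |
| $k_\dagger$ | $t(Y_\#)\le t(g)$ for all $g\in\Lambda\setminus Y_\#$ |

The formula of Theorem 1 is
$$\varphi:=\ \Box\bigwedge_{h\in\Lambda}(h\to\Diamond e\wedge G_h)\ \wedge\ (c\rhd a)\wedge(a\rhd b)\wedge(b\rhd a)\ \wedge\ \Diamond(\Box\neg e\wedge\Diamond c).$$

## 4. If the machine does not halt

For $n\ge1$, an *$n$-schedule* is a word $h_1\cdots h_m$ over $\Lambda$, with pointers $0\le\lambda(j)<j$, satisfying two conditions.

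1. The word begins with $(ab)^n$, and $\lambda(j)=0$ for $j\le2n$.
2. For each $i\le m$, the guard $G_{h_i}$ holds of the timing
$$t_i(h)=\min\{j:h_j=h,\ \lambda(j)\ge i\},\qquad t_i(c)=m+1.$$

**Lemma 2.** *If the machine does not halt, there is an $n$-schedule for every $n\ge 1$.*

*Proof.* Take a derivation $S=w_r\to\dots\to w_0=[q_00^n]$ without deletions. For $i<r$, use the identity rules to write
$$w_{i+1}=l_{u_1}\cdots l_{u_p},\qquad w_i=r_{u_1}\cdots r_{u_p}.$$
Put $P_i=B_{u_1}\cdots B_{u_p}$, which has label $\overline{w_i}$. Let $y(P_i)$ and $k(P_i)$ be its copies over $Y$ and $K$. Take the word
$$(ab)^n\,d\ y(P_0)\,k(P_0)\cdots y(P_{r-1})\,k(P_{r-1})\ o$$
with the following pointers.

* $d$ points to the last $b$.
* The factor of $y(P_0)$ labelled $(0\#)^n$ points letter by letter to $(ab)^n$.
* $k(P_i)$ points letter by letter to $y(P_i)$.
* $y(P_{i+1})$ has label $\overline{l_{u_1}}\cdots\overline{l_{u_p}}$. In its $j$-th factor, the letters not labelled $\#$ point to the penultimate letter of the $j$-th block of $k(P_i)$. The last letter of the factor points to the $k_\dagger$ of that block.
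* $o$ points to the penultimate letter of $k(P_{r-1})$, which is the single block of the rule $S\to[q_0]$.
* All other pointers are $0$.

Nothing points to either of the last two positions, so their guards hold. For any other position whose guard is nonempty, list in order the letters pointing to it or beyond it. By construction this list begins as its First condition prescribes. The letter $d$ appears in the list only for positions in $(ab)^n$. ∎

By the recursion theorem, define a primitive recursive process as follows. Its states are *start*, the steps $1,\dots,m$ of a schedule that it chooses, *end*, $c$ and $e$. For $h\in\Lambda$, let $L_h$ say that the process stays forever at some step $j$ with $h_j=h$. Let $L_{\rm end},L_c,L_e$ say that it stays forever in the named state. At time $s$ it acts as follows, staying put if no clause applies.

* **At start.** If $\neg L_{\rm end}$ has a proof $\le s$ and some schedule has code $\le s$, choose an $n$-schedule of code $\le s$ with $n$ maximal. Go to step 1.
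* **At step $j$.** If $\neg L_e$ has a proof $\le s$, go to $e$. Otherwise, if $T_{L_{h_j}}(\beta_j)\le s$, *complete* the step and go to step $j+1$, or to *end* if $j=m$. Here $\beta_j$ is the maximum of $j$ and the completion time of step $\lambda(j)$, with $\beta_j=j$ if $\lambda(j)=0$.
* **At end.** If $\neg L_c$ has a proof $\le s$, go to $c$.

Put $g^*=L_g$ for every variable $g$. We show that $\varphi^*$ is true.

**The last conjunct.** The process never actually leaves *start*. Otherwise it would have another final state. If this were *end*, $c$ or $e$, the corresponding sentence would be true and refutable. If it were step $j$, then $L_{h_j}$ would be true, so $T_{L_{h_j}}(\beta_j)$ would be defined and the process would leave step $j$.

Hence $L_{\rm end}$ is consistent. PA proves $L_{\rm end}\to\Diamond L_c$ by the last clause. It proves $L_{\rm end}\to\Box\neg L_e$, because having reached *end* is a $\Sigma_1$ fact that excludes $L_e$.

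**The first conjunct.** Reason in $\mathrm{PA}+L_h$, and let $i$ be the final step. We have $\Diamond L_e$, since the process never goes to $e$.

Let $t(D)\le t(g)$ be a condition of $G_h$, and let $\sigma$ be a $\Sigma_1$-consequence of $(\bigvee D)^*$. Choose $p\ge m$ that bounds proofs of $L_{h'}\to\sigma$ for all $h'\in D$, and such that the process is at step $i$ at time $p$. The history up to time $p$, including the schedule, is provable. We now derive $\sigma$ inside $\mathrm{PA}+L_g$.

Let $j$ be the final step, or $j=m+1$ if $g=c$. If $g\ne c$ and $\lambda(j)<i$, then $\beta_j\le p$, and (SR) shows that step $j$ is left. So $t_i(g)\le j$. The guard and $g\notin D$ give $j':=t_i(D)<j$. Thus step $j'$ was completed. Since $\lambda(j')\ge i$, we have $\beta_{j'}\ge p$. Hence $\sigma$ has a witness.

**The middle conjuncts.** Let $h\in\{a,b\}$ and $g\in\{a,b,c\}$. Let $p$ be an actual proof of $L_h\to\sigma$, with $\sigma\in\Sigma_1$. The process is still at *start* after the code of some $(p+1)$-schedule has appeared. So PA proves that any chosen schedule has $n>p$.

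By (SR), $\mathrm{PA}+L_g$ proves that steps $p$ and $p+1$ are completed. One of them has letter $h$, so this theory proves $\sigma$. Hence $(g\rhd h)^*$ is true.

This proves the second assertion of Theorem 1.

## 5. If the machine halts

Suppose that $M\models\mathrm{PA}+\varphi^*$ for some realization $*$. We may take $M$ nonstandard. Write $T_g=T_{g^*}$ and $T_D=\min_{h\in D}T_h$.

Apply (AC) twice to the last conjunct of $\varphi$. This gives end extensions $M\subseteq M'\subseteq N$, all models of PA, such that:

* $M'$ contains a proof $\zeta$ of $\neg e^*$;
* in $N$, the value $T_c(n)$ is defined for every $n\in M'$.

Fix a nonstandard $n_0\in M$ bounding proofs of all the sentences $h^*\to(\Diamond e\wedge G_h)^*$. From now on, functions and proofs are taken in $N$.

For a partial recursive $f$, write "$f(\bar n){\downarrow}$" so that any witness bounds the value. Then:
$$\text{if }g^*\to f(\bar n){\downarrow}\text{ has a proof}\le n',\text{ then }f(n)\le T_g(n').\tag{1}$$

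### 5.1. Cuts give timings

For a guard $G$, let $F_G(n)$ be the least $n'>\mathrm{Ack}(n)$ with the following property. For every condition $t(D)\le t(g)$ of $G$ and every $\Sigma_1$-sentence $\sigma$, if $(\bigvee D)^*\to\sigma$ has a proof $\le n$, then $g^*\to\sigma$ has a proof $\le n'$. Here Ack is the Ackermann function.

Write $F_h=F_{G_h}$, and let $\hat F_h(n)$ be the $n$-th iterate of $F_h$ at $n$. These functions are partial recursive and monotone. The theory $\mathrm{PA}+G^*$ proves that $F_G$ is total, so $\mathrm{PA}+G_h^*$ proves that $\hat F_h$ is total.

A *cut* will mean an initial segment of $N$ that contains $n_0$ and is closed under the standard primitive recursive functions. An *$h$-cut* is a cut that is closed under $F_h$ and omits $\zeta$. Every $h$-cut is contained in $M'$.

For a cut $I$, let $t_I(g)$ be the initial segment generated by $T_g[I]$ if $T_g$ is defined throughout $I$. Otherwise let $t_I(g)=\infty$. Initial segments are ordered by inclusion. Then $t_I(g)$ is monotone in $I$, and $I\le t_I(g)$. The minimum $t_I(D)$ is obtained in the same way from $T_D$, since for nonempty $D$ some one letter attains $T_D$ cofinally in $I$.

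**Lemma 3.** *Let $I$ be a cut.*

*(a) If $I\subseteq M'$ is closed under $F_G$, then $t_I$ is a timing satisfying $G$.*

*(b) If $h\in\Lambda$ and $t_I(h)<\infty$, then $t_I(h)$ is an $h$-cut closed under $\hat F_h$.*

*Proof.* (a) We have $t_I(c)<\infty$ by the choice of $N$. Take a condition $t(D)\le t(g)$ and $n\in I$. By (SR), $(\bigvee D)^*\to T_D(\bar n){\downarrow}$ has a proof in $I$. So $g^*\to T_D(\bar n){\downarrow}$ has a proof $n'\in I$. By (1), $T_D(n)\le T_g(n')$.

(b) Let $f(n)=\hat F_h(T_h(n))$ if $\neg e^*$ has no proof $\le T_h(n)$, and let $f(n)$ be undefined otherwise. For $n\in I$, (SR) and the choice of $n_0$ give a proof $n'\in I$ of $h^*\to f(\bar n){\downarrow}$. By (1), $f(n)$ is defined and lies in $t_I(h)$. So $t_I(h)$ omits $\zeta$ and is closed under $\hat F_h$. It is therefore closed under $F_h$ and Ack, hence under all primitive recursive functions. ∎

Write $J<s$ if all elements of $J$ are below $s$. Monotonicity gives two further facts, for cuts $I,J$:
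$$s\in I,\ \ h\in D,\ \ t_I(h)<\infty\ \Longrightarrow\ T_D(s)\in t_I(h),\tag{2}$$
$$I<s,\ \ J\le t_I(D)\ \Longrightarrow\ J<T_D(s).\tag{3}$$

### 5.2. A bounded definable set without a maximum

A standard word $v=h_1\cdots h_n$ over $Y$ *fits at* $s\ge n_0$ if
$$\hat F_{h_n}\cdots\hat F_{h_1}(s)<\min(\zeta,T_K(s)).$$
If it fits, there are $h_i$-cuts $I_i$ with
$$s\in I_1\subseteq\dots\subseteq I_n<T_K(s).\tag{4}$$
Indeed, generate $I_i$ by the standard iterates of $F_{h_i}$ at the nonstandard number $\hat F_{h_{i-1}}\cdots\hat F_{h_1}(s)$. Conversely, if $s\ge n_0$ and (4) holds for $h_i$-cuts $I_i$ closed under $\hat F_{h_i}$, then $v$ fits at $s$.

The *content* of $v$ is its sequence of labels with all $\#$ deleted. Call $v$ *bad* if adjacent letters have different labels and its content is not in $\mathcal R$.

By Lemma 1, some standard $\mu$ exceeds the lengths of all words in $\mathcal R$. Every bad word then has a bad prefix of length at most $2\mu$. Prefixes of fitting words fit. Hence
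$$\Theta=\{s\ge n_0:\text{some bad word fits at }s\}$$
is definable in $N$, by a finite disjunction. It is bounded by $\zeta$. We show that it is nonempty and has no maximum, contradicting induction in $N$.

**$\Theta$ is nonempty.** Apply Lemma 3 to the cut $M$ and the guard formed by the three middle conjuncts of $\varphi$. We obtain $J=t_M(a)=t_M(b)<\infty$, which is both an $a$-cut and a $b$-cut. Their guards give
$$t_J(d)<\infty,\qquad J':=t_J(Y_0)=t_J(Y_\#)<\infty,\qquad J'\le t_J(K).$$
Choose $y\in Y_0$ and $y'\in Y_\#$ with $J'=t_J(y)=t_J(y')$. Since $J'$ is a $y$-cut, $t_{J'}(d)=\infty$. So $J'\ne J$, and we can take $s\in J'\setminus J$. By (3), $J'<T_K(s)$. By Lemma 3(b), the bad word $(yy')^\mu$ fits at $s$.

**$\Theta$ has no maximum.** Let a bad word $v=h_1\cdots h_n$ fit at $s$. Take cuts as in (4), and write $t_i=t_{I_i}$ and $s_1=T_K(s)$.

*Step 1: $o$ does not occur in $v$.* Suppose $h_i=o$. Then $t_I(\Lambda)=\infty$ for every cut $I\supseteq I_i$. If $i<n$, the next letter is some $y_\pi$, whose guard contradicts this. So $o$ occurs only in the last position.

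The content of $v$ is not $S$, so some $h_j$ equals $y_\pi$ with $\pi\ne\dagger$. By (2), the $k_\pi$-cut $J=t_j(k_\pi)$ contains $s_1$, and hence includes $I_i$. But its guard gives $t_J(Y)<\infty$, a contradiction.

*Step 2: from $Y$ to $K$.* Write $h_i=y_{\pi_i}$. Split $\pi_1\cdots\pi_n$ between $\pi_i$ and $\pi_{i+1}$ unless $\pi_{i+1}$ comes later than $\pi_i$ in some block. Each resulting factor is a subword of a block. Only the first factor can consist of $\dagger$ alone; if it does, discard it.

Let the remaining factors begin at $i_1<\dots<i_p$ and be subwords of $B_{u_1},\dots,B_{u_p}$. Here $p\ge1$, because the empty word is in $\mathcal R$. The content of $v$ is a subword of $r_{u_1}\cdots r_{u_p}$. Therefore
$$l_{u_1}\cdots l_{u_p}\notin\mathcal R.\tag{5}$$

Put $J_j=t_{i_j}(k_{\pi_{i_j}})$ and $J_j'=t_{i_j}(k_\dagger)$. By the guards, $J_j\le J'_j<\infty$. For $j<p$ and $i=i_{j+1}$, the letter $k_{\pi_i}$ is not in the First list of $y_{\pi_{i-1}}$. Hence
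$$J_j'\le t_{i-1}(k_\dagger)\le t_{i-1}(k_{\pi_i})\le J_{j+1}.$$
All these cuts contain $s_1$, by (2). Since $J'_j\le t_{i_j}(Y)$, they all lie below $s_2:=T_Y(s_1)$, by (3).

*Step 3: from $K$ back to $Y$.* If $l_{u_j}=z_1\cdots z_k$, the guard at $J_j$ gives
$$t_{J_j}(Y_{z_1})\le\dots\le t_{J_j}(Y_{z_k})\le t_{J_j}(Y_\#)\le t_{J'_j}(Y_\#),$$
and the first $k$ terms are $<\infty$. If $j<p$ and $z$ is the first symbol of $l_{u_{j+1}}$, the guards at $J'_j$ and $J_{j+1}$ give
$$t_{J_j'}(Y_\#)\le t_{J_j'}(Y_z)\le t_{J_{j+1}}(Y_z)<\infty.$$

Choose letters attaining the minima $t_{J_j}(Y_{z_i})$ for $j\le p$, and $t_{J'_j}(Y_\#)$ for $j<p$. They form a word $v'$ with label $l_{u_1}\#\cdots\#l_{u_p}$. It is bad, by (5) and because left sides have no repeated symbols.

The corresponding cuts form a weakly increasing sequence. Each contains $s_2$, by (2). Each is at most $t_J(K)$, where $J<s_2$ is the cut $J_j$ or $J'_j$ from which it came. So each lies below $T_K(s_2)$, by (3). By Lemma 3(b), $v'$ fits at $s_2>s$.

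This contradiction completes the proof of Theorem 1. ∎

## 6. A calculus and frames for Σ₂-conservativity

Now allow formulas $\Gamma\rhd B$, where $\Gamma$ is a finite nonempty set of formulas. Let $\Sigma_2(\alpha)$ be the set of $\Sigma_2$-theorems of $\mathrm{PA}+\alpha$, and put
$$[\Gamma]=\mathrm{PA}+\bigcup_{A\in\Gamma}\Sigma_2(A^*).$$
The sentence $(\Gamma\rhd B)^*$ says that $[\Gamma]$ proves every member of $\Sigma_2(B^*)$. For a singleton $\Gamma$, this is provably equivalent to the original reading.

Write $\langle\Gamma\rangle$ for $\neg(\Gamma\rhd\bot)$; it expresses the consistency of $[\Gamma]$. Let $P,Q$ range over conjunctions, possibly empty, of formulas of the forms $\Gamma\rhd B$ and $\langle\Gamma\rangle$. Their realizations are $\Pi_2$.

The calculus $\mathsf C_2$ has all tautologies, modus ponens, the rule "from $A\to B$ infer $A\rhd B$", and the following axioms. In A3, $\Gamma$ may be empty.

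* **A1.** $(\Gamma\rhd B)\to(\Gamma,\Delta\rhd B)$
* **A2.** $(\Gamma\rhd A)\wedge(\Gamma,A\rhd B)\to(\Gamma\rhd B)$
* **A3.** $(\Gamma,A\rhd C)\wedge(\Gamma,B\rhd C)\to(\Gamma,A\vee B\rhd C)$
* **A4.** $(\Gamma\rhd B)\to(\{A\wedge P:A\in\Gamma\}\rhd B\wedge P)$
* **A5.** $\{P\wedge\neg Q,\ Q\wedge\neg P\}\rhd\bot$
* **A6.** $\langle\langle\Gamma\rangle\rangle\to\langle\Gamma\rangle$
* **A7.** $\langle\Gamma\rangle\to\langle\Gamma,\neg\langle\Gamma\rangle\rangle$

A *frame* is a finite structure $(W,\preceq,R)$. The set $W$ of worlds is partitioned into *nodes*, and $\preceq$ is a disjoint union of linear preorders on the nodes. Writing $\sim$ for "in the same node", we require:

* **F1.** $u\preceq w\,R\,v$ implies $uRv$.
* **F2.** $w'\sim w\,R\,v\sim v'\,R\,u$ implies $w'Ru$.
* **F3.** $wRv$ implies $w\not\sim v$.

Put $R[u]=\{v:uRv\}$ and $Z(u,v)=\{v'\in R[u]:v'\preceq v\}$. Variables are valued arbitrarily, and the connectives are classical. Define $w\Vdash\Gamma\rhd B$ to mean:

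> whenever $u\preceq w$ and $uRv$, if every $A\in\Gamma$ is forced somewhere in $Z(u,v)$, then so is $B$.

Theorem 2 is a special case of the following.

**Theorem 3.** *For a formula $\varphi$ of the extended language, the following are equivalent, and it is decidable whether they hold:*

*(i) $\mathsf C_2\vdash\varphi$;*

*(ii) PA proves every realization of $\varphi$;*

*(iii) $\varphi$ is valid in all frames.*

*Proof of (i)⇒(ii).* Reason in PA. The rule, A1 and A2 are immediate. For A3, note that $\alpha\in\Sigma_2(A^*)$ and $\beta\in\Sigma_2(B^*)$ imply $\alpha\vee\beta\in\Sigma_2(A^*\vee B^*)$. A6 follows from $\Sigma_1$-completeness. A7 is the second incompleteness theorem for $[\Gamma]$.

For $\Sigma_2$-sentences, let $\alpha<\beta$ say that $\alpha$ has a witness $n$ and $\beta$ has no witness $\le n$. This is $\Sigma_2$ by collection. The two formulas on the left of A5 imply the incompatible sentences $\neg Q^*<\neg P^*$ and $\neg P^*<\neg Q^*$.

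For A4, let $\sigma\in\Sigma_2(B^*\wedge P^*)$. The hypothesis, applied to $\neg P^*\vee\sigma$, gives $\alpha_A\in\Sigma_2(A^*)$ such that $P^*\wedge\bigwedge_{A\in\Gamma}\alpha_A\to\sigma$ is provable. Put $\delta_A=\bigvee_{A'\in\Gamma}(\alpha_A<\alpha_{A'})$. Then $\sigma\vee\delta_A\in\Sigma_2(A^*\wedge P^*)$. The $\delta_A$ are jointly inconsistent, since they would give a cycle of witness comparisons. So the sentences $\sigma\vee\delta_A$ together imply $\sigma$. ∎

## 7. Finite countermodels

Suppose $\mathsf C_2\nvdash\varphi$, and let $\Phi$ be its set of subformulas. A *type* is a conjunction that chooses $A$ or $\neg A$ for each $A\in\Phi$. It *contains* the formulas chosen positively. Write $\tau'\le\tau$ if $\tau'$ contains every formula $\Gamma\rhd B$ that $\tau$ contains.

A *point* is a maximal $\mathsf C_2$-consistent set. Each point has a type. For a point $x$, write $\Delta\vdash_xB$ if $(\Gamma\rhd B)\in x$ for some finite nonempty $\Gamma\subseteq\Delta$. By the rule and A1–A3, this relation respects provable implication, admits cut, and admits proof by cases.

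A set $V$ of types is *$x$-closed* if the following holds for all $(\Gamma\rhd B)\in x\cap\Phi$ and $\tau\in V$: if each $A\in\Gamma$ is contained in some type $\le\tau$ of $V$, then so is $B$. A set of points is $x$-closed if its set of types is.

**Lemma 4.** *Let $\Delta$ be nonempty with $\Delta\nvdash_xC$, and let $V$ be a maximal set of types with $\Delta\cup V\nvdash_xC$. Then $V$ is $x$-closed, and each member of $\Delta\cap\Phi$ is contained in a type of $V$.*

*Proof.* Suppose $\Delta\cup V\vdash_x\bigwedge\Psi$, where $\Psi\subseteq\Phi$. Then some type of $V$ contains all of $\Psi$. Otherwise, by maximality, adding any type containing $\Psi$ would yield $C$, and cases and cut would give $\Delta\cup V\vdash_xC$. This proves the second claim.

For the first, take $\Gamma\rhd B$ and $\tau$ satisfying the hypothesis in the definition of closedness. Let $P$ be the conjunction of the $\rhd$-formulas contained in $\tau$. Then $V\vdash_xA\wedge P$ for each $A\in\Gamma$. By A4, $V\vdash_xB\wedge P$. The previous paragraph gives a type $\le\tau$ in $V$ containing $B$. ∎

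We also use a Lindenbaum argument:

**(L)** If $\Delta\nvdash_x\bot$ and $A\in\Delta$, there is a point $y\ni A$ with $\Delta\cup y\nvdash_x\bot$.

To prove it, run through all formulas $B$, strengthening the current $A$ to $A\wedge B$ or $A\wedge\neg B$. Proof by cases shows that one choice preserves $\nvdash_x\bot$. The resulting formulas generate $y$.

Let $\kappa(x)$ be the set of formulas $\langle\Gamma\rangle$ in $x$. For a finite nonempty set $X$ of points, write $x\to X$ if $\bigcup X\nvdash_x\bot$. This depends only on $\kappa(x)$, and is preserved when $\kappa(x)$ grows.

**Lemma 5.**

*(a) If $x\to X$, the types of the points of $X$ are pairwise comparable. All $y\in X$ have the same $\kappa(y)$, and $\kappa(y)\subseteq\kappa(x)$.*

*(b) If $x\to X$, there is $X'\supseteq X$ with $x\to X'$ that is $x'$-closed whenever $\kappa(x')=\kappa(x)$. It is obtained by adding points of distinct new types.*

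*(c) If $(\Gamma\rhd B)\in\Phi\setminus x$, there is an $x$-closed set $X$ of points of distinct types such that $x\to X$, each $A\in\Gamma$ belongs to a point of $X$, and $B$ belongs to none. Moreover, for the set $V$ of its types, $\langle V\rangle$ belongs to $x$ but to no point of $X$.*

*Proof.* (a) Comparability follows from A5. So does equality of the sets $\kappa(y)$, taking $P=\langle\Gamma\rangle$ and $Q=(\Gamma\rhd\bot)$. The inclusion follows from A6.

(b) Apply Lemma 4 with $\Delta=\bigcup X$ and $C=\bot$. The set $V$ includes the types of $X$, and it is also maximal for each such $x'$. Use (L) repeatedly to add a point of each missing type.

(c) Apply Lemma 4 with $\Delta=\Gamma$ and $C=B$. No type of $V$ contains $B$, and $\langle V\rangle\in x$. By A7, $V\cup\{\neg\langle V\rangle\}\nvdash_x\bot$. Apply (L) successively to the members of this set. By (a), all the resulting points contain $\neg\langle V\rangle$. Keep those chosen for the members of $V$. ∎

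We build a tree of nodes, each a disjoint copy of a set of points, with $\preceq$ induced by $\le$ on types. The root is a single point containing $\neg\varphi$. The value of $\kappa$ will be constant on each node and will decrease along branches.

Let $W_0,\dots,W_k$ be the path from the root to a node $W_k$. For each $x\in W_k$ and each $(\Gamma\rhd B)\in\Phi\setminus x$, take $X$ from Lemma 5(c). Apply Lemma 5(b) at $W_k,W_{k-1},\dots,W_0$ in turn. This is possible because $\kappa$ grows in that direction. We get
$$X\subseteq X_k\subseteq\dots\subseteq X_0,$$
where $X_i$ is $u$-closed for all $u\in W_i$. Add a copy of $X_0$ as a child of $W_k$. Lemma 5(a) shows that it has the required properties. Define the part of $R[u]$ in this child to be:

* $X_i$, if $u\in W_i$ and $i<k$;
* $X_k$, if $u\in W_k$ is strictly below $x$;
* $X$, if $u\preceq x\preceq u$;
* empty otherwise.

F1–F3 follow from the displayed inclusions. Each step along a branch loses a formula $\langle V\rangle$, where $V$ is a set of types. So the height is at most $2^{2^{|\Phi|}}$. Each node has at most $2^{|\Phi|}$ worlds and at most $|\Phi|2^{|\Phi|}$ children.

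Let each world force the variables that belong to it. By induction, $w\Vdash A$ iff $A\in w$, for all $A\in\Phi$. Only the case $\Gamma\rhd B$ needs an argument.

If $(\Gamma\rhd B)\in w$ and $u\preceq w$, then $(\Gamma\rhd B)\in u$. The part of $R[u]$ in any node is $u$-closed, so $w\Vdash\Gamma\rhd B$. If $(\Gamma\rhd B)\notin w$, take the child built for this pair and a $\preceq$-greatest $v\in X$. Then $Z(w,v)=X$ shows that $w\nVdash\Gamma\rhd B$.

Thus $\varphi$ has a countermodel of computably bounded size. This proves (iii)⇒(i). It also gives decidability, once the equivalence is established.

## 8. Arithmetical completeness

It remains to prove (ii)⇒(iii). Take a model on a frame. Add a new node $\{0\}$, with $0Rv$ for every old world $v$. F1–F3 still hold.

Fix a primitive recursive relation $E$ such that, provably in PA, a $\Sigma_2$-sentence $\sigma$ is false iff $E(s,\sigma)$ holds for infinitely many $s$.

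### 8.1. The construction

By the recursion theorem we simultaneously define primitive recursive functions $f,g$ into $W$, and sentences $L_v$ and $P(v,u,q)$. Say that $f$ *moves at $m$* if $f(m+1)\ne f(m)$. Put
$$U(q,s)=\bigcup_{q\le s'\le s}R[g(s')].$$

At time $s$, if $f$ has not yet moved, there are no candidates. Otherwise let $m<s$ be the time of its latest move. A *candidate* is a triple $(v,p,\sigma)$ such that $\sigma\in\Sigma_2$, $p$ is a proof of $L_v\to\sigma$, $v\preceq f(s)$, and $v\in U(p,m)$. There are finitely many candidates, since $p\le m$. Order them by the position of $v$ in $\preceq$, breaking ties by $p$.

Start with $f(0)=0$, and continue as follows.

* $g(s)$ is the world of the first candidate with $E(s,\sigma)$. If there is none, $g(s)=f(s)$.
* $f(s+1)=v$ if $g(s)Rv$ and, for some $q\le s$, we have $U(q,s)=R[g(s)]$ and $L_v\to\neg P(v,g(s),q)$ has a proof $\le s$. If several $v$ qualify, take the first in a fixed enumeration. If none does, $f(s+1)=f(s)$.

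By F2 and F3, PA proves that $f$ never returns to a node. So $f$ has a limit and the list of candidates stabilizes. From now on, $m$ denotes the time of the last move, if there is one.

Let $\ell$ be the world of the first final candidate whose $\sigma$ is false. If there is none, let $\ell=\lim f$. The sentence $L_v$ says $\ell=v$.

The sentence $P(v,u,q)$ says that the last move of $f$ is to $v$ and that $U(q,m)=R[u]$. It is equivalent to a conjunction of a $\Sigma_1$- and a $\Pi_1$-sentence, so we may write its negation in $\Sigma_2$ form.

PA proves the following two facts.

**(a)** We have $g(s)\succeq\ell$ for all large $s$, and $g(s)=\ell$ infinitely often. This follows from the choice of $E$.

**(b)** If $q\le s$, then $U(q,s)=R[u]$ for some $u\preceq g(q)$. Indeed, take a $\preceq$-least value $u$ of $g$ on $[q,s]$ within the node of $g(q)$, and use F1 and F2.

**Lemma 6.** *PA proves that for every $q$ the following is provable. If $\ell\ne0$, then:*

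*(i) $\ell\in U(\bar q,m)$, and in particular $\bar q\le m$;*

*(ii) a $\Sigma_2$-sentence $\sigma$ is true whenever $L_v\to\sigma$ has a proof $p\le\bar q$ for some $v\in U(\bar q,m)$ with $v\preceq\ell$.*

*Proof.* Argue under the provability predicate, using (SR) for $q$. Any triple $(v,p,\sigma)$ as in (ii) is a final candidate.

Suppose $\ell$ comes from a false candidate $(\ell,p_0,\sigma_0)$. Then (SR) gives $p_0>q$. So $\ell\in U(p_0,m)\subseteq U(q,m)$. Any candidate as in (ii) precedes this one, so its $\sigma$ is true.

If there is no false candidate, (ii) is immediate. The last move was then caused by a proof $\le m$ of $L_\ell\to\neg P$, for a sentence $P$ that is true. By (SR), $m>q$. Since $g(m)R\ell$, (i) follows. ∎

**Lemma 7.** *If $uRv$, then $\mathrm{PA}+L_u$ proves that $L_v\wedge P(v,u,q)$ is consistent for all large $q$.*

*Proof.* Take $q$ from which on $g(s)\succeq u$. By (a) and F1, there are arbitrarily large $s$ with $g(s)=u$ and $U(q,s)=R[u]$. A refutation would therefore make $f$ move after reaching its limit. ∎

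In the standard model $\ell=0$, since otherwise Lemma 6(i) would give $q\le m$ for all $q$. So $f$ and $g$ are constantly $0$. By Lemma 7, $L_v$ is consistent for every old $v$. Moreover, for old worlds $u\preceq w$ and $\sigma\in\Sigma_2$,
$$\mathrm{PA}\vdash L_u\to\sigma\quad\Longrightarrow\quad\mathrm{PA}\vdash L_w\to\sigma.\tag{6}$$
To see this, apply Lemma 6 with $q$ a proof of $L_u\to\sigma$, using $g(q)=0$ and $0Ru$.

### 8.2. The truth lemma

Realize each variable as the disjunction of the $L_v$ over the old worlds $v$ that force it.

**Lemma 8.** *For every old world $w$ and every formula $A$, PA proves $L_w\to A^*$ if $w\Vdash A$, and $L_w\to\neg A^*$ otherwise.*

*Proof.* We use induction on the formula. Only the case $\Gamma\rhd B$ needs an argument.

*Suppose $w\Vdash\Gamma\rhd B$.* Reason in $\mathrm{PA}+L_w$, and let $\sigma\in\Sigma_2(B^*)$. By (a) and the induction hypothesis, choose $q$ with $g(q)=w$ that bounds proofs of $L_v\to\sigma$ for all old $v\Vdash B$. The fact $g(\bar q)=w$ is provable. Hence so are $\ell\ne0$ and the conclusions of Lemma 6.

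For $A\in\Gamma$, let $\alpha_A$ say that some $v\in U(\bar q,m)$ with $v\preceq\ell$ forces $A$. This sentence is $\Sigma_2$. Indeed, being the time of the last move is a $\Pi_1$ property, and $v\preceq\ell$ says that $v\preceq\lim f$ and all final candidates with world strictly below $v$ are true. By Lemma 6(i) and the induction hypothesis, $A^*\to\alpha_A$ is provable. So $[\Gamma]$ proves every $\alpha_A$.

Now argue inside $[\Gamma]$. By (b) and Lemma 6(i), $U(q,m)=R[u]$ for some $u\preceq w$, and $uR\ell$. The sentences $\alpha_A$ say that each $A\in\Gamma$ is forced somewhere in $Z(u,\ell)$. Hence so is $B$, and Lemma 6(ii) gives $\sigma$. Thus $[\Gamma]\vdash\sigma$, as required.

*Suppose $w\nVdash\Gamma\rhd B$*, as witnessed by $u\preceq w$ and $Z=Z(u,v)$. The sentence $\neg(\Gamma\rhd B)^*$ is $\Sigma_2$. By (6), it suffices to prove it in $\mathrm{PA}+L_u$, so we reason there.

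By Lemma 7, choose $P=P(v,u,q)$ with $L_v\wedge P$ consistent. By Lemma 6(i), $P\to\ell\in Z$ is provable. No world of $Z$ forces $B$, so $\neg P\in\Sigma_2(B^*)$.

Let $A\in\Gamma$ and $\sigma\in\Sigma_2(A^*)$. Take $v'\in Z$ forcing $A$. Choose $q'$ with $g(q')=u$ that bounds a proof of $L_{v'}\to\sigma$. Since $uRv'$ and $v'\preceq v$, Lemma 6 for $q'$ shows that $L_v\to\sigma$ is provable.

So the consistent theory $\mathrm{PA}+L_v+P$ contains $[\Gamma]$. Therefore $[\Gamma]\nvdash\neg P$, and $(\Gamma\rhd B)^*$ fails. ∎

If $w\nVdash\varphi$, then PA proves $L_w\to\neg\varphi^*$, and $L_w$ is consistent. So $\mathrm{PA}\nvdash\varphi^*$. This completes the proofs of Theorems 3 and 2. ∎
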